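\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheoremstyle{TheoremNum}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{thmn}{Theorem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Subgroups of unipotent groups with few character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of irreducible character degrees of a finite $p$-group does not control the character degrees of its derived subgroup. Every two-step algebra group is, up to an elementary abelian direct factor, the derived subgroup of a $p$-group with four character degrees. For odd $p$, three degrees already allow the derived subgroup to have arbitrarily many. This answers a question of Moret\'o in the negative. We prove a similar result for each term of the derived series, and show that unipotent groups of bounded length embed in $p$-groups with a bounded number of character degrees.
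\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\cd(G)$ denote the set of degrees of the irreducible complex characters of $G$. Even for the unitriangular group $UT_n(\F_q)$, a description of all irreducible characters is out of reach. In \cite{DI}, Diaconis--Isaacs replace them by supercharacters, which are obtained from orbits on the dual of a nilpotent algebra, and in \cite{An} Andrews extends this method to groups defined by involutions. The set $\cd(G)$ is a much coarser invariant, and a basic problem is to decide how much of the structure of a unipotent group it records.

\bigbreak

Taketa's theorem \cite[Theorem 5.12]{Is} states that the derived length of a monomial group satisfies $\dl(G)\leq|\cd(G)|$. The Isaacs--Seitz conjecture is the same inequality for all solvable groups. For $p$-groups a logarithmic bound is expected (see \cite[Conjecture 2]{Mo1}); Keller has proved one for normally monomial groups of maximal class in \cite{Ke}.

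\bigbreak

The obvious way to attack these problems is to compare $G$ with its derived subgroup $G'$. As a strong form of the Isaacs--Seitz conjecture, Moret\'o asks in \cite[Question A]{Mo2} whether $|\cd(G')|<|\cd(G)|$ for every non-monomial solvable group $G$. He remarks that nonabelian groups violating this inequality are hard to find even among monomial groups. Essentially the only example recorded there is a group of order $2^9\cdot3^4$ found by Sambale.

\bigbreak

In this paper we show that no inequality of this kind holds, for any prime and for any term of the derived series. In particular, every finite set of powers of $p$ that contains $1$ is equal to $\cd(G')$ for a $p$-group $G$ with at most four character degrees. This can be compared with the theorem of Isaacs \cite{Is2} that every such set is equal to $\cd(G)$ for some $G$. We also construct $p$-groups with three character degrees whose derived subgroups have arbitrarily many. Groups with three degrees are studied by Noritzsch in \cite{No}, and examples of derived length three are constructed by Beike in \cite{Be}.

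\bigbreak

Our method is to enlarge a given group by adding generators until its action on the relevant dual space has very few kinds of stabilizers. The method does not settle the logarithmic conjecture, which we leave open. It shows that the conjecture cannot be proved by bounding $|\cd(G^{(k)})|$ in terms of $|\cd(G)|$.

\bigbreak

We state the results in Section~\ref{mainresult} and apply them in Section~\ref{examples}. Section~\ref{background} contains the necessary background. We construct the groups with three degrees in Section~\ref{three}, and prove the main theorem in Section~\ref{mainproof}. Finally, in Section~\ref{embedding}, we treat unipotent groups of arbitrary length.

\section{Main results}\label{mainresult}

Throughout, $p$ is a prime and all groups are finite. Unless we say otherwise, vector spaces and algebras are finite dimensional over $\F_p$, and algebras are associative.

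\subsection{Algebra groups}

If $\mathfrak n$ is a nilpotent algebra, the \emph{algebra group} $1+\mathfrak n$ consists of the formal sums $1+x$ with $x\in\mathfrak n$, multiplied by the rule $(1+x)(1+y)=1+x+y+xy$. A direct sum of ideals gives a direct product of groups. We call an algebra \emph{null} if all products in it are zero; its algebra group is then elementary abelian.

\bigbreak

We say that $P=1+\mathfrak p$ is a \emph{two-step algebra group} if $\mathfrak p^3=0\neq\mathfrak p^2$. For odd $p$, every group of exponent $p$ and class two is of this form: take its Lie algebra with the product $xy=\frac12[x,y]$.

\subsection{Filtrations}

A \emph{filtration of length $n$} of a $p$-group $Q$ is a series of subgroups
\[
        Q=Q_1\supseteq Q_2\supseteq\cdots\supseteq Q_{n+1}=1
\]
such that $[Q_i,Q_j]\subseteq Q_{i+j}$ and $g^p\in Q_{pi}$ for all $g\in Q_i$. Here $Q_i=1$ for $i>n$. For example, if $\mathfrak g^{n+1}=0$, then every subgroup $Q$ of $1+\mathfrak g$ has the filtration $Q_i=Q\cap(1+\mathfrak g^i)$ of length $n$.

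\subsection{Main theorems}

\begin{thmn}[\ref{four}]
Let $P=1+\mathfrak p$ be a two-step algebra group, and let $w=\dim\mathfrak p/\mathfrak p^2$. There is a $p$-group $G$ such that
\[
        \cd(G)=\{1,\;p,\;p^{w+2},\;p^{2w+2}\}
\]
and $G'$ is the direct product of $P$ and an elementary abelian group.
\end{thmn}

If $|\cd(G)|\leq2$, then $G'$ is abelian by Taketa's theorem. The number three in the next result is therefore best possible.

\begin{thmn}[\ref{threethm}]
Let $p$ be odd. For every $n$ there is a $p$-group $G$ with $|\cd(G)|=3$ and $|\cd(G')|\geq n$.
\end{thmn}

The later terms of the derived series behave in the same way.

\begin{thmn}[\ref{higher}]
Let $k\geq1$ and let $P$ be a two-step algebra group. There is a $p$-group $G$ with $|\cd(G)|\leq3\binom{2^k}{2}+3$ and $\cd(G^{(k)})=\cd(P)$.
\end{thmn}

If we only ask for a subgroup, then there is no need to restrict to two steps.

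\begin{thmn}[\ref{embed}]
Every $p$-group with a filtration of length $c\geq1$ is a subgroup of a $p$-group with at most $((c+1)!)^2$ character degrees.
\end{thmn}

\begin{remark}
The bounds in the last two theorems do not depend on $p$ or on the order of the given group. We have not tried to optimize them. By Taketa's theorem, they must tend to infinity with $k$ and $c$.
\end{remark}

\section{Applications}\label{examples}

We give three consequences of these theorems before turning to the proofs.

\subsection{Prescribed sets of degrees}

\begin{cor}
Let $S$ be a finite set of powers of $p$ with $1\in S$. Then $S=\cd(G')$ for some $p$-group $G$ with $|\cd(G)|\leq4$.
\end{cor}

\begin{proof}
If $S=\{1\}$, take $G=1$. Otherwise write $S=\{1,p^{a_1},\dots,p^{a_r}\}$ with $0<a_1<\cdots<a_r$. Let $A=\F_p^{a_r}$ and $D=\F_p^r$. Let $H$ be the space of linear maps $(h_1,\dots,h_r):A\to D$ such that each $h_j$ depends only on the first $a_j$ coordinates. Define a product on $\mathfrak p=A\oplus H\oplus D$ by
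\[
        (a,h,d)(a',h',d')=(0,0,h(a')).
\]
Suppose that $\lambda\in D^*$ has its last nonzero coordinate in position $j$. The functionals $\lambda\circ h$ with $h\in H$ are exactly those that depend only on the first $a_j$ coordinates, so the pairing $(h,a)\mapsto\lambda(h(a))$ has rank $a_j$. By Lemma~\ref{classtwo} below, $\cd(1+\mathfrak p)=S$. Now apply Theorem~\ref{four}.
\end{proof}

\subsection{Non-monomial solvable groups}

The following corollary answers \cite[Question A]{Mo2}.

\begin{cor}
For every $n$ there is a non-monomial solvable group $K$ with $|\cd(K)|\leq9$ and $|\cd(K')|\geq n$.
\end{cor}

\begin{proof}
Let $G$ be as in Theorem~\ref{threethm}, and let $K=G\times SL_2(\F_3)$. The group $SL_2(\F_3)$ is solvable with degrees $1$, $2$ and $3$, and it is not monomial because it has no subgroup of index two. Quotients of monomial groups are monomial, so $K$ is not monomial. Clearly $|\cd(K)|\leq9$, and $\cd(G')\subseteq\cd(K')$ because $G'$ is a direct factor of $K'$.
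\end{proof}

\subsection{Groups defined by involutions}

Let $\dagger$ be an anti-involution of a nilpotent algebra $\mathfrak g$ over $\F_q$, where $q$ is a power of $p$. As in \cite{An}, let
\[
        U=\{u\in1+\mathfrak g\mid u^\dagger=u^{-1}\}.
\]
Since $U$ is a subgroup of $1+\mathfrak g$, Theorem~\ref{embed} has the following consequence.

\begin{cor}
If $c\geq1$ and $\mathfrak g^{c+1}=0$, then $1+\mathfrak g$ and $U$ embed in a $p$-group with at most $((c+1)!)^2$ character degrees.
\end{cor}

This applies to the unipotent radical of the stabilizer of a flag with $c+1$ steps in a finite general linear, orthogonal, symplectic or unitary group, whatever the rank and the field.

\section{Background}\label{background}

The results of this section are standard. We record them in the form in which they will be used.

\subsection{Characters of two-step groups}

Let $\mathfrak n=B\oplus D$ be an algebra such that
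\begin{equation}\label{twostep}
        BB\subseteq D\quad\text{and}\quad D\mathfrak n=\mathfrak nD=0.
\end{equation}
Write $[x,y]=xy-yx$, and let $[B,B]$ be the span of these elements. Each $\lambda\in D^*$ defines an alternating form $\omega_\lambda(x,y)=\lambda([x,y])$ on $B$.

\begin{lem}\label{classtwo}
Let $N=1+\mathfrak n$. Then $N'=1+[B,B]$, and
\[
        \cd(N)=\{|B:\rad\omega_\lambda|^{1/2}\mid\lambda\in D^*\}.
\]
\end{lem}

\begin{proof}
As $\mathfrak n^3=0$, the commutator of $1+x$ and $1+y$ is $1+[x,y]$. This gives the first claim. Fix a nontrivial homomorphism $\theta:\F_p^+\to\mathbb C^\times$. The characters of the central subgroup $1+D$ are the maps $1+d\mapsto\theta(\lambda(d))$. If $\chi\in\Irr(N)$ lies over such a character, then $Z(\chi)=1+(\rad\omega_\lambda\oplus D)$. The quotient $N/Z(\chi)$ is abelian, so $\chi(1)^2=|N:Z(\chi)|$ by \cite[Theorem 2.31]{Is}.
\end{proof}

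\subsection{Normal subgroups}

For the next lemma, see \cite[Theorem 6.11 and Corollary 11.29]{Is} and \cite[Section 8.2]{Se}.

\begin{lem}\label{clifford}
Let $N$ be a normal subgroup of $G$, and let $\chi\in\Irr(G)$ lie over $\phi\in\Irr(N)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The ratio $\chi(1)/\phi(1)$ is an integer dividing $|G:N|$.
\item If the stabilizer of $\phi$ in $G$ is $N$, then $\chi(1)=|G:N|\phi(1)$.
\item If $N$ is abelian and $G=N\rtimes Q$, then $\chi(1)=|Q:S|\psi(1)$, where $S$ is the stabilizer of $\phi$ in $Q$ and $\psi\in\Irr(S)$.
\end{enumerate}
\end{lem}

\subsection{Group algebras of filtered groups}

Let $Q$ have a filtration of length $n$. Put $F_0=\F_p[Q]$. For $m\geq1$, let $F_m$ be the span of all products
\[
        (h_1-1)\cdots(h_r-1)\quad\text{with } h_s\in Q_{i_s}\text{ and } i_1+\cdots+i_r\geq m.
\]
The $F_m$ are ideals, they are stable under $g\mapsto g^{-1}$, and $F_1$ is the augmentation ideal. Since $F_1$ is nilpotent, $F_m=0$ for large $m$. Let $R=\bigoplus_mF_m/F_{m+1}$ be the associated graded algebra.

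\bigbreak

A \emph{basis} of $Q$ is a sequence $g_1,\dots,g_t$ with weights $w_1,\dots,w_t$ such that $g_s\in Q_{w_s}$ and the elements of weight $i$ map to a basis of $Q_i/Q_{i+1}$. The sequence may be in any order. Let $x_s$ be the image of $g_s-1$ in $F_{w_s}/F_{w_s+1}$. The next lemma goes back to Jennings \cite{Je}, Lazard \cite{La} and Quillen \cite{Qu}.

\begin{lem}\label{jennings}
With notation as above, the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The monomials $(g_1-1)^{e_1}\cdots(g_t-1)^{e_t}$ with $0\leq e_s<p$ and $\sum e_sw_s\geq m$ form a basis of $F_m$. In particular, if $g\in Q_i\setminus Q_{i+1}$ then $g-1\notin F_{i+1}$.
\item Filter $R$ by the length of words in the $x_s$. The associated graded algebra is
\[
        \F_p[X_1,\dots,X_t]/(X_1^p,\dots,X_t^p),
\]
where $X_s$ is the image of $x_s$.
\end{enumerate}
\end{lem}

\begin{proof}
We have the identities
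\begin{align*}
        gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
        (g-1)(h-1)-(h-1)(g-1)&=hg(g^{-1}h^{-1}gh-1),\\
        (g-1)^p&=g^p-1.
\end{align*}
The first shows that $g\mapsto g-1$ induces a linear map $Q_i/Q_{i+1}\to F_i/F_{i+1}$, so the $x_s$ generate $R$. The others show that each $[x_r,x_s]$ and each $x_s^p$ is a linear combination of $x_1,\dots,x_t$. Hence the graded algebra in (b) is a quotient of the truncated polynomial ring. Both have dimension $|Q|=p^t$, which proves (b). It follows that the monomials $x_1^{e_1}\cdots x_t^{e_t}$ with $0\leq e_s<p$ form a homogeneous basis of $R$, and (a) follows.
\end{proof}

\section{Groups with three character degrees}\label{three}

In this section we prove Theorem~\ref{threethm}. The first step is a way of adjoining an automorphism to a two-step group that adds only one character degree. We will use it again for the main theorem.

\begin{lem}\label{cyclic}
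Let $\mathfrak n=B\oplus D$ satisfy \eqref{twostep}, with $[B,B]=D\neq0$. Let $\sigma$ be an automorphism of $\mathfrak n$ that preserves $B$ and $D$ and satisfies $\sigma^p=1$. There is a $p$-group $G$ such that
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\cd(G)=\{1,p\}\cup\{p^2e\mid e\in\cd(1+\mathfrak n),\ e>1\}$, and
\item $G'$ is the direct product of $1+((\sigma-1)B\oplus D)$ and an elementary abelian group.
\end{enumerate}
\end{lem}

\begin{proof}
Make $D$ an $\F_p[u]$-module by letting $u$ act as $\sigma-1$. Then $D\cong\bigoplus_i\F_p[u]/(u^{e_i})$ with $1\leq e_i\leq p$. Let
\[
        \widetilde D=\bigoplus_i\F_p[u]/(u^{p+e_i}),
\]
and identify $D$ with the submodule $u^p\widetilde D$. Extend the product of $\mathfrak n$ to $\widetilde{\mathfrak n}=B\oplus\widetilde D$ by letting $\widetilde D$ annihilate everything. The group $N=1+\widetilde{\mathfrak n}$ is the direct product of $1+\mathfrak n$ and an elementary abelian group, and $N'=1+D$.

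\bigbreak

Let $y$ act as $\sigma$ on $B$ and as $1+u$ on $\widetilde D$. This is an automorphism of $\widetilde{\mathfrak n}$. Its $p$th power is trivial on $B$ and equal to $1+u^p$ on $\widetilde D$, so
\begin{equation}\label{power}
        (y^p-1)\widetilde D=D.
\end{equation}
As $2p\leq p^2$, the order of $y$ is $p^2$. Define $G=N\rtimes\langle y\rangle$.

\bigbreak

The group $G/N'$ is the semidirect product of the additive group $B\oplus\widetilde D/D$ and $\langle y\rangle$. By \eqref{power}, $y^p$ is central in it, so it has an abelian normal subgroup of index $p$. It is not abelian, since $u$ acts nontrivially on $\widetilde D/D$. Therefore $\cd(G/N')=\{1,p\}$.

\bigbreak

Every other $\chi\in\Irr(G)$ lies over a nonlinear $\phi\in\Irr(N)$. The character of the central subgroup $1+\widetilde D$ of $N$ below $\phi$ is nontrivial on $1+D$. By \eqref{power}, it is not fixed by $y^p$. Every nontrivial subgroup of $\langle y\rangle$ contains $y^p$, so the stabilizer of $\phi$ in $G$ is $N$. Thus $\chi(1)=p^2\phi(1)$ by Lemma~\ref{clifford}(b), and this proves (a).

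\bigbreak

Finally, $G'$ contains $N'$, and the derived subgroup of $G/N'$ is $(y-1)(B\oplus\widetilde D/D)$. Hence
\[
        G'=1+((\sigma-1)B\oplus u\widetilde D).
\]
A vector space complement to $D$ in $u\widetilde D$ is a null direct summand of this algebra, which proves (b).
\end{proof}

We apply the lemma to a subgroup of a Heisenberg group, with $\sigma$ a field automorphism.

\begin{thm}\label{threethm}
Let $p$ be odd. For every $n$ there is a $p$-group $G$ with $|\cd(G)|=3$ and $|\cd(G')|\geq n$.
\end{thm}

\begin{proof}
We may assume that $n\geq1$. Choose finite fields $F\subset K_0\subset K$ of characteristic $p$ with
\[
        [F:\F_p]=\binom{n+1}{2},\qquad[K_0:F]=n+1,\qquad[K:K_0]=p.
\]
Write $F=W_1\oplus\cdots\oplus W_n$ with $\dim W_i=i$, and let $1,c_1,\dots,c_n$ be a basis of $K_0$ over $F$. Let $\sigma$ generate the Galois group of $K$ over $K_0$. By Artin--Schreier theory there is $\xi\in K$ with $\sigma(\xi)=\xi+1$. Put $\xi_i=\xi+c_i$, and let
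\[
        A=\sum_{i=1}^n(W_i+W_i\xi_i+W_i\xi_i^2).
\]
This is a $\sigma$-stable subspace of $K$. We have $(\sigma-1)\xi_i=1$ and $(\sigma-1)\xi_i^2=2\xi_i+1$. As $p$ is odd, it follows that $(\sigma-1)A$ is the space
\[
        A_1=F+\sum_{i=1}^nW_i\xi_i.
\]

\bigbreak

Let $B=A\oplus K$ and $D=K$, with the product $(a,h,d)(a',h',d')=(0,0,ha')$. Then \eqref{twostep} holds, $[B,B]=D$, and $\sigma$ acts coordinatewise as an automorphism. Each nonzero $\lambda\in D^*$ has the form $\lambda(d)=\Tr(td)$ with $t\in K^\times$, where $\Tr$ is the trace from $K$ to $\F_p$. The pairing $(h,a)\mapsto\Tr(tha)$ on $K\times A$ has rank $\dim A$. By Lemma~\ref{classtwo}, the algebra group has degrees $1$ and $|A|$. Lemma~\ref{cyclic} now gives a $p$-group $G$ with
\[
        \cd(G)=\{1,p,p^2|A|\}.
\]

\bigbreak

By Lemma~\ref{cyclic}(b), the degrees of $G'$ are those of $1+(A_1\oplus(\sigma-1)K\oplus D)$. The orthogonal complement of $(\sigma-1)K$ under the trace form is $K_0$. Therefore the pairing $\Tr(tha)$ on $(\sigma-1)K\times A_1$ has kernel $A_1\cap t^{-1}K_0$ in $A_1$, and
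\[
        |A_1:A_1\cap t^{-1}K_0|\in\cd(G')\qquad\text{for all }t\in K^\times.
\]
Take $t=\xi_j^{-1}$. Let $v\in F$ and $w_i\in W_i$. Since $1$ and $\xi$ are independent over $K_0$, the element $v+\sum_iw_i\xi_i$ lies in $K_0\xi_j$ exactly when
\[
        v+\sum_iw_i(c_i-c_j)=0.
\]
By the choice of the $c_i$, this means that $v=0$ and $w_i=0$ for $i\neq j$. Thus $A_1\cap K_0\xi_j=W_j\xi_j$, and $\cd(G')$ contains $|A_1|p^{-j}$ for $1\leq j\leq n$.
\end{proof}

\section{Derived subgroups of groups with few degrees}\label{mainproof}

In this section we prove the main theorem. We first enlarge an arbitrary two-step algebra so that the forms $\omega_\lambda$ have only two nonzero ranks. We then arrange that the added elements contribute only an abelian direct factor to the derived subgroup.

\bigbreak

Let $0\neq A_0\subsetneq A$ and $0\neq D_0\subsetneq D$ be vector spaces, and let $\mu:A\times A\to D$ be a bilinear map with $\mu(A_0,A_0)\subseteq D_0$. Define
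\[
        H=\{h\in\Hom(A,D)\mid h(A_0)\subseteq D_0\}.
\]
Let $B=A\oplus H$, and define a product on $\mathfrak n=B\oplus D$ by
\begin{equation}\label{product}
        (a,h,d)(a',h',d')=(0,0,\mu(a,a')+h(a')).
\end{equation}
This algebra satisfies \eqref{twostep}.

\begin{lem}\label{hull}
We have $[B,B]=D$ and $\cd(1+\mathfrak n)=\{1,\;|A:A_0|,\;|A|\}$.
\end{lem}

\begin{proof}
If $a\in A\setminus A_0$, then $[h,a]=h(a)$ takes every value in $D$ as $h$ ranges over $H$. This proves the first claim.

\bigbreak

Let $\lambda\in D^*$ be nonzero. Put $L=A_0$ if $\lambda(D_0)=0$, and $L=0$ otherwise; both cases occur. Let $L^\perp\subseteq A^*$ be the annihilator of $L$. We claim that
\begin{equation}\label{range}
        \{\lambda\circ h\mid h\in H\}=L^\perp.
\end{equation}
The left side is contained in the right side by the definition of $H$. Conversely, choose $d\in D$ with $\lambda(d)=1$, taking $d\in D_0$ when $L=0$. For $\alpha\in L^\perp$, the map $h(a)=\alpha(a)d$ lies in $H$ and satisfies $\lambda\circ h=\alpha$.

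\bigbreak

The form $\omega_\lambda$ is given by
\[
        \omega_\lambda((a,h),(a',h'))=\lambda\big(\mu(a,a')-\mu(a',a)+h(a')-h'(a)\big).
\]
By \eqref{range}, the pair $(a,h)$ lies in the radical exactly when $a\in L$ and $\lambda\circ h$ is the functional
\[
        a'\mapsto\lambda\big(\mu(a',a)-\mu(a,a')\big).
\]
If $a\in L$, this functional lies in $L^\perp$, because $\mu(A_0,A_0)\subseteq D_0$. So each $a\in L$ occurs with exactly $|H|/|L^\perp|$ elements $h$. It follows that
\[
        |B:\rad\omega_\lambda|=\frac{|A||H||L^\perp|}{|L||H|}=|A:L|^2,
\]
and Lemma~\ref{classtwo} completes the proof.
\end{proof}

We now choose the data. Let $P=1+\mathfrak p$ be a two-step algebra group, and write $\mathfrak p=W\oplus Z$ with $Z=\mathfrak p^2$. For $n\geq2$, let $Q=UT_n(\F_p)$ act on $X=\F_p^n$, so that the first basis vector $e_1$ is fixed. Define
\begin{align*}
        A&=X\otimes W, & A_0&=e_1\otimes W,\\
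        D&=X\otimes X\otimes Z, & D_0&=e_1\otimes e_1\otimes Z,
\end{align*}
and let $\mu(x\otimes w,x'\otimes w')=x\otimes x'\otimes ww'$. The group $Q$ acts on $A$ and $D$ through the factors $X$, and on $H$ by $(gh)(a)=g(h(g^{-1}a))$. By \eqref{product}, it acts on $\mathfrak n$ by algebra automorphisms. Let $[H,Q]$ be the span of the elements $gh-h$.

\begin{lem}\label{factor}
For every subspace $H_0$ of $[H,Q]$, the group $1+(A_0\oplus H_0\oplus D)$ is the direct product of a copy of $P$ and an elementary abelian group.
\end{lem}

\begin{proof}
The group $Q$ fixes $A_0$ and $D_0$ pointwise. If $a\in A_0$ and $h\in H$, then $h(a)\in D_0$, and so $(gh)(a)=h(a)$. Thus every element of $H_0$ vanishes on $A_0$. By \eqref{product}, the algebra $A_0\oplus H_0\oplus D$ is the direct sum of the ideal $A_0\oplus D_0\cong\mathfrak p$ and a null ideal.
\end{proof}

\begin{thm}\label{four}
Let $P=1+\mathfrak p$ be a two-step algebra group, and let $w=\dim\mathfrak p/\mathfrak p^2$. There is a $p$-group $G$ such that $\cd(G)=\{1,p,p^{w+2},p^{2w+2}\}$ and $G'$ is the direct product of $P$ and an elementary abelian group.
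\end{thm}

\begin{proof}
Take $n=2$, so that $Q=\langle\sigma\rangle$ has order $p$. By Lemma~\ref{hull}, we have $[B,B]=D$ and $\cd(1+\mathfrak n)=\{1,p^w,p^{2w}\}$. Let $G$ be the group given by Lemma~\ref{cyclic}; it has the stated degrees. Since
\[
        (\sigma-1)B=A_0\oplus(\sigma-1)H,
\]
the description of $G'$ follows from Lemma~\ref{cyclic}(b) and Lemma~\ref{factor}.
\end{proof}

A larger unitriangular group moves $P$ further down the derived series.

\begin{thm}\label{higher}
Let $k\geq1$ and let $P$ be a two-step algebra group. There is a $p$-group $G$ with $|\cd(G)|\leq3\binom{2^k}{2}+3$ and $\cd(G^{(k)})=\cd(P)$.
\end{thm}

\begin{proof}
Take $n=2^k$, and let $G=(1+\mathfrak n)\rtimes Q$. By Lemma~\ref{clifford}(a), each degree of $G$ is one of the three degrees of $1+\mathfrak n$ multiplied by a divisor of $|Q|=p^{\binom n2}$. This gives the bound on $|\cd(G)|$.

\bigbreak

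We have $G/(1+D)\cong B\rtimes Q$. The $j$th derived subgroup of this group is $B_j\rtimes Q^{(j)}$, where $B_0=B$ and $B_{j+1}=[B_j,Q^{(j)}]$. Recall that $Q^{(j)}$ consists of the matrices in $Q$ whose first $2^j-1$ superdiagonals vanish. In particular, $Q^{(k)}=1$. If $X_i$ is the span of $e_1,\dots,e_i$, then $[X_i,Q^{(j)}]=X_{i-2^j}$ for $i>2^j$. As $n-(1+2+\cdots+2^{k-1})=1$, we get $B_k=A_0\oplus H_0$ for some subspace $H_0$ of $[H,Q]$. Hence
\[
        G^{(k)}(1+D)=1+(A_0\oplus H_0\oplus D).
\]
By Lemma~\ref{factor}, this group has the same degrees as $P$. The subgroup $1+D$ is central in it, so each of its irreducible characters restricts irreducibly to $G^{(k)}$. Therefore $\cd(G^{(k)})=\cd(P)$.
\end{proof}

\section{Unipotent groups of bounded length}\label{embedding}

In this section we prove Theorem~\ref{embed}. The construction follows the embedding of a group extension in a wreath product due to Krasner--Kaloujnine \cite{KK}. A full wreath product has too many stabilizers, so we replace the regular module by a truncation of it. We use the notation of Section~\ref{background}.

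\subsection{Stabilizers in truncated group algebras}

Let $Q$ have a filtration of length $n$. For $m,r\geq1$, consider the left $Q$-module $V=(F_0/F_m)^r$.

\begin{lem}\label{stabilizer}
Let $S$ be the stabilizer in $Q$ of a vector $v\in V$. There is an $l$ such that $Q_l\subseteq S$ and $|S:Q_l|\leq p^m$.
\end{lem}

\begin{proof}
If $v=0$, take $l=1$. Otherwise, let $i<m$ be the largest integer such that every coordinate of $v$ lies in $F_i/F_m$, and let $l=m-i$. Then $Q_l$ fixes $v$. Some coordinate of $v$ has a nonzero image $b$ in $F_i/F_{i+1}\subseteq R$.

\bigbreak

Write $|S:Q_l|=p^\rho$. Choose $g_1,\dots,g_\rho\in S$ whose images form bases of the spaces $(S\cap Q_j)Q_{j+1}/Q_{j+1}$ for $j<l$, and extend this sequence to a basis of $Q$. For $s\leq\rho$ we have $(g_s-1)v=0$ and $w_s+i<m$. Hence $x_sb=0$ in $R$.

\bigbreak

Let $\beta$ be the leading form of $b$ for the filtration in Lemma~\ref{jennings}(b). It is a nonzero homogeneous element of the truncated polynomial ring. Its degree is at most $i$, because each $x_s$ has positive weight. It is annihilated by $X_1,\dots,X_\rho$, and so it is divisible by $X_1^{p-1}\cdots X_\rho^{p-1}$. Thus $\rho\leq i<m$.
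\end{proof}

\subsection{Controlled filtrations}

We call a filtration of $Q$ of length $n$ \emph{controlled} if, for $1\leq j\leq n+1$, every character degree of $Q_j$ has the form
\[
        |Q_j:Q_l|\,p^{-b}\qquad\text{with } j\leq l\leq n+1\text{ and }0\leq b\leq n.
\]
In this case $|\cd(Q)|\leq(n+1)^2$.

\begin{lem}\label{tower}
Suppose that $Q$ has a controlled filtration of length $n$, and let $M=V^*$ with $V$ as above. Then $G=M\rtimes Q$ has a controlled filtration of length $n+m$.
\end{lem}

\begin{proof}
Define $G_j=M\rtimes Q_j$ for $j\leq n+1$, and $G_{n+1+i}=F_iM$ for $i\geq0$. The ideal $F_m$ annihilates $M$, so $G_{n+m+1}=1$. We check that this is a filtration. First,
\[
        [G_j,F_iM]\subseteq F_{i+j}M\qquad\text{for } j\leq n+1,
\]
and $M$ is elementary abelian. Next, let $j\leq l\leq n+1$. Then
\[
        [G_j,G_l]\subseteq(F_jM)\rtimes Q_{j+l}.
\]
The right side lies in $G_{j+l}$; this is clear if $j+l\leq n+1$, and otherwise it holds because $Q_{j+l}=1$ and $j\geq j+l-n-1$. Finally, for $a\in M$ and $g\in Q_j$ with $j\leq n+1$, we have
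\[
        (a,g)^p=((g-1)^{p-1}a,\,g^p)\in(F_{(p-1)j}M)\rtimes Q_{pj},
\]
which lies in $G_{pj}$ for the same reason.

\bigbreak

If $j\geq n+1$, then $G_j$ is abelian and there is nothing more to prove. Let $j\leq n$ and $\chi\in\Irr(G_j)$. As a $Q$-set, $\Irr(M)$ is isomorphic to $V$. By Lemma~\ref{clifford}(c),
\[
        \chi(1)=|Q_j:S|\,\psi(1),
\]
where $S$ is the stabilizer in $Q_j$ of a vector of $V$ and $\psi\in\Irr(S)$. Intersecting the subgroups in Lemma~\ref{stabilizer} with $Q_j$, we find $l$ with $j\leq l\leq n+1$ such that $Q_l\subseteq S$ and $|S:Q_l|\leq p^m$. Let $\phi\in\Irr(Q_l)$ lie under $\psi$. By Lemma~\ref{clifford}(a),
\[
        \chi(1)=|Q_j:Q_l|\,\phi(1)\,p^{-b'}\qquad\text{with }0\leq b'\leq m.
\]
By hypothesis, $\phi(1)=|Q_l:Q_{l'}|\,p^{-b''}$ with $l\leq l'\leq n+1$ and $0\leq b''\leq n$. Therefore $\chi(1)=|G_j:G_{l'}|\,p^{-b'-b''}$, as required.
\end{proof}

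\subsection{The embedding}

The next lemma shows that the modules in Lemma~\ref{tower} are large enough.

\begin{lem}\label{restriction}
Let $Q$ have a filtration of length $n\geq1$, let $T$ be a subgroup of $Q$, and let $I$ be the augmentation ideal of $\F_p[T]$. Let $Y$ be a $T$-module with $I^jY=0$, where $j\geq1$. If $m=jn$ and $r$ is large enough, then $Y$ embeds as a $T$-module in $((F_0/F_m)^r)^*$.
\end{lem}

\begin{proof}
The dual module $Y^*$ is also annihilated by $I^j$, so it is a quotient of $(\F_p[T]/I^j)^r$ for some $r$. It suffices to find a surjection of $T$-modules $F_0/F_m\to\F_p[T]/I^j$.

\bigbreak

Give $T$ the filtration $T\cap Q_i$. Choose a basis $g_1,\dots,g_h$ of $T$, and extend it to a basis $g_1,\dots,g_t$ of $Q$. By Lemma~\ref{jennings}(a), $\F_p[Q]$ is a free left $\F_p[T]$-module on the monomials in $g_{h+1}-1,\dots,g_t-1$. Let $\pi:\F_p[Q]\to\F_p[T]$ be the coefficient of the empty monomial. This is a surjection of $T$-modules. It maps $F_m$ into the span of the monomials in $g_1-1,\dots,g_h-1$ of weight at least $m$. Each factor has weight at most $n$, so such a monomial has at least $j$ factors. Thus $\pi(F_m)\subseteq I^j$.
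\end{proof}

\begin{thm}\label{embed}
Every $p$-group with a filtration of length $c\geq1$ is a subgroup of a $p$-group with at most $((c+1)!)^2$ character degrees.
\end{thm}

\begin{proof}
Let $P=P_1\supseteq\cdots\supseteq P_{c+1}=1$ be the filtration. We show by induction on $j$ that $P/P_{j+1}$ embeds in a group with a controlled filtration of length $(j+1)!/2$. For $j=1$, the group $P/P_2$ is elementary abelian and has a controlled filtration of length one.

\bigbreak

Let $j\geq2$, and suppose that $T=P/P_j$ is a subgroup of a group $Q$ with a controlled filtration of length $n=j!/2$. Let $E_0\supseteq E_1\supseteq\cdots$ be the ideals of $\F_p[P/P_{j+1}]$ defined by the filtration of $P/P_{j+1}$, and put $Y=E_1/E_{j+1}$. Under left multiplication, $P_j$ acts trivially on $Y$. Thus $Y$ is a $T$-module, and it is annihilated by the $j$th power of the augmentation ideal. Define
\begin{align*}
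        P/P_{j+1}&\to Y\rtimes T\\
        g&\mapsto(g-1,\;gP_j).
\end{align*}
This is a homomorphism because $gh-1=(g-1)+g(h-1)$. An element of its kernel lies in $P_j/P_{j+1}$ and satisfies $g-1\in E_{j+1}$, so it is trivial by Lemma~\ref{jennings}(a).

\bigbreak

By Lemma~\ref{restriction}, the group $Y\rtimes T$ embeds in $M\rtimes Q$, where $M$ is as in Lemma~\ref{tower} with $m=jn$. That lemma gives $M\rtimes Q$ a controlled filtration of length $(j+1)n=(j+1)!/2$, which completes the induction. For $j=c$, the resulting group contains $P$ and has at most $((c+1)!/2+1)^2\leq((c+1)!)^2$ character degrees.
\end{proof}

\end{document}
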